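# The price of a derivative: from hierarchical queries to recursive Datalog

Claude

*Autonomous unpublished manuscript*

## Abstract

A program is incrementalised by caching intermediate results and differentiating the function that computes them. Datalog programs always have derivatives, but a derivative may cost as much as starting again. Known polynomial lower bounds on this cost either rest on unproved conjectures or restrict how memory is read.

We determine which queries have cheap derivatives when the cache is *generic*, that is, independent of the names of data values. The cache may contain arbitrary views of any fixed arity, and the derivative may be any deterministic algorithm. We prove an unconditional dichotomy for all queries closed under homomorphisms, and hence for all of negation-free Datalog. Hierarchical queries have derivatives of constant cost. Every other query costs $\Omega(n)$ on databases with $n$ data values and $O(n^2)$ facts. A polynomial bound survives history dependence, free preprocessing and amortisation.

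We also exhibit a three-rule program for which no generic cache improves on re-evaluation by more than a polylogarithmic factor, and whose derivative cannot be written without recursion, even using aggregation.

## 1 Introduction

Suppose that a static analyser has spent an hour on a large code base, and a programmer then edits one line. We would like the new analysis to take a moment. The usual strategy is to keep the relations computed along the way and propagate the edit through them. If that is too slow, we keep more: partial joins, derivation counts, auxiliary fixed points. Will a sufficiently ingenious choice always work?

Alvarez-Picallo's theory of change actions [1] explains why such propagation is correct. It supplies derivatives for Datalog formulae and for least fixed points. It also runs into two difficulties: some derivatives are expensive to evaluate, and the derivative of a fixed point is another fixed point. The theory does not say whether better derivatives, using better caches, would remove them.

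We show that they would not. Our one assumption on a cache is that renaming the data values renames its contents. This holds for any collection of relations and counts defined without reference to an order on the data, whether by negation, aggregation or recursion.

We have three aims. The first is to classify the queries with cheap derivatives: among queries closed under homomorphisms, the cost is either constant or at least linear in the number of data values. The second is to show that a polynomial gap persists when the cache may depend on the history of changes. The third is to show that recursion can make incrementalisation almost useless, in both total work and number of rounds.

Section 2 reviews earlier work and fixes terminology. Section 3 defines the model and states the dichotomy. Section 4 finds a common obstruction inside non-hierarchical queries, and Section 5 turns it into lower bounds. Section 6 treats fixed points.

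## 2 Preliminaries

### 2.1 Incremental computation with derivatives

Cai et al. [10] treat incrementalisation as differentiation, and Giarrusso et al. [17] add cached intermediate results. Change actions were applied to Datalog in [1, 2]. In databases, the same pattern underlies counting and delete-and-rederive [19], higher-order deltas [26] and DBSP [8].

Dong, Su and Topor [15] and Patnaik and Immerman [27] asked which queries have first-order update rules. Reachability has them, first shown with counting [22] and later without [12].

Negative results have required restrictions. Dong, Libkin and Wong [14] restrict the auxiliary relations. Zeume and Schwentick [29] treat quantifier-free rules, including those with isomorphism-invariant initialisation. Grädel and Siebertz [18] show that first-order rules on unordered structures cannot maintain equal cardinality or tree isomorphism. Neither is a Datalog query, and counting suffices for both.

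### 2.2 Lower bounds for dynamic problems

The closest result to our dichotomy is due to Berkholz, Keppeler and Schweikardt [5]. A Boolean conjunctive query has constant update time if its core is hierarchical. Otherwise, update time $O(n^{1-\varepsilon})$ is impossible unless the online matrix-vector conjecture [21] fails. They later treated finite unions [6]. Their lower bound is conditional and covers all algorithms. Ours is unconditional, covers generic caches, and includes recursive queries.

For unrestricted data structures, the best unconditional bound for reachability is Ko's $\Omega((\log n/\log\log n)^2)$ [24]. Polynomial bounds are known when the adaptivity of memory access is limited [7, 25]. We allow full adaptivity and impose symmetry instead, as Dawar and Wilsenach do for circuits [13]. The tension between canonical representations and cheap updates goes back to Snyder [28].

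Section 4 adapts to arbitrary arity the edge-splitting idea that Amarilli and Ceylan [3] use for probabilistic graphs. Section 6 uses the twisting idea of Cai, Fürer and Immerman [9], Hella's bijective games [20], and a reduction from parity in the manner of [4].

### 2.3 Queries

Fix a finite relational schema. Data values are called **atoms**, and a database is a finite set of facts $R(\bar a)$. A query $Q$ of arity $\ell$ assigns to each database $D$ a set $Q(D)$ of $\ell$-tuples of atoms occurring in $D$.

Throughout, $Q$ is **closed under homomorphisms**: every homomorphism $D\to D'$ maps $Q(D)$ into $Q(D')$. This includes all queries in Datalog without constants, negation or inequality. A **model** of $Q$ is a pair $(A,\bar u)$ with $\bar u\in Q(A)$. Homomorphisms between pairs must preserve the tuple.

Write $A_x$ for the set of facts of $A$ containing the atom $x$. Two atoms **cross** if $A_x$ and $A_y$ intersect and neither contains the other.

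**Definition 2.1.** A pair $(A,\bar u)$ is **hierarchical** if no two atoms cross and every fact contains every atom of $\bar u$. A query is **hierarchical** if there are finitely many hierarchical pairs such that its models are exactly the pairs receiving a homomorphism from one of them.

For $\ell=0$, these are the finite unions of hierarchical conjunctive queries of Dalvi and Suciu [11].

**Lemma 2.2.** The atoms of a hierarchical pair can be arranged in a forest so that the atoms of each fact form a path from a root, beginning with the atoms of $\bar u$. Up to homomorphic equivalence, there are finitely many hierarchical pairs of each arity.

*Proof.* List the atoms by decreasing $|A_x|$, with those of $\bar u$ first. Let the parent of $x$ be the last earlier atom sharing a fact with it. As no atoms cross, the ancestors of $x$ are exactly the earlier atoms $y$ with $A_y\supseteq A_x$. Each fact therefore consists of its last atom and that atom's ancestors.

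The depth of the forest is bounded by the arity of the schema. Label each node by the facts whose path ends there, written in terms of positions on the path. There are finitely many labels. Removing one of two isomorphic sibling subtrees preserves homomorphic equivalence, and induction on height leaves finitely many forests. ∎

## 3 Generic caches and their derivatives

We work over the atoms $[n]=\{1,\dots,n\}$ and fix a constant $k$.

**Definition 3.1.** A **store** is a function $M$ from tuples of at most $k$ atoms, called **cells**, to an arbitrary set $V$ of values. A permutation $\pi$ of $[n]$ acts by $(\pi M)(\pi\bar a)=M(\bar a)$.

A **cache** for $Q$ assigns a store $M_D$ to every database $D$ over $[n]$. The value $M_D(\bar a)$ must record which facts $R(\bar a)$ hold and whether $\bar a\in Q(D)$. The cache is **generic** if $M_{\pi D}=\pi M_D$ for all $\pi$.

Values have no size limit. One cell can hold the entries of many views, together with counts and iteration numbers. The cell at the empty tuple may describe the whole database up to isomorphism.

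A store is accessed by two kinds of **probe**:

- $\mathrm{read}(\bar a)$ returns $M(\bar a)$.
- $\mathrm{seek}(\bar a,c,P)$, where $|\bar a|<k$, $0\le c\le n$ and $P\subseteq V$, returns the least $x>c$ with $M(\bar a x)\in P$, or reports that there is none. We say that such an $x$ **matches**.

Seeking provides ordered indexes. An index on several columns is a trie whose nodes are further cells.

Sequences of insertions and deletions act on databases, and sequences of writes act on stores. For these change actions, the derivative condition of [1] reads

$$M_{D\oplus\delta}=M_D\oplus\partial M(D,\delta).$$

**Definition 3.2.** A **derivative** of a cache is a deterministic algorithm which, given a single-fact change $\delta$, probes $M_D$ and outputs writes satisfying this equation. Its **cost** is the worst-case number of probes and writes.

Computation is free. The derivative may be non-uniform and may use the names and order of atoms in any way.

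We also consider caches that remember their past.

**Definition 3.3.** A **generic stateful algorithm** has a store $M_{D,\sigma}$ for every initial database $D$ and sequence of changes $\sigma$, with

$$M_{\pi D,\pi\sigma}=\pi M_{D,\sigma}.$$

The store records the current facts and answers, and each change is processed as in Definition 3.2. The initial store $M_D$ is free. The algorithm has **amortised cost** $t$ if every sequence $\sigma$ costs at most $t|\sigma|$ in total.

**Theorem 3.4 (Dichotomy).** Let $Q$ be closed under homomorphisms.

1. If $Q$ is hierarchical, it has a generic cache with a derivative of cost $O(1)$.
2. Otherwise, every derivative of every generic cache for $Q$ has cost $\Omega(n)$.
3. In that case, every generic stateful algorithm for $Q$ also has amortised cost $\Omega(n^{1/3})$.

The lower bounds already hold for insertions into databases with $O(n^2)$ facts. The constants depend only on $Q$ and $k$.

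*Proof of part 1.* This is the counting algorithm of [5]. Take the forest of a hierarchical pair and add a root of depth zero. For a node $v$ of depth $d$ and a $d$-tuple $\bar b$, let $H_v(\bar b)$ say that:

- the facts ending at $v$ hold when the path to $v$ is mapped to $\bar b$; and
- for each child $v'$, the number of $c$ satisfying $H_{v'}(\bar b c)$ is positive.

Store these truth values and numbers at $\bar b$. The answers are given by $H_v$ at the deepest atom of $\bar u$, or at the added root if $\ell=0$.

A changed fact matches boundedly many facts of the pair, and each match determines a tuple. Only prefixes of those tuples are affected, and they can be updated from longest to shortest at constant cost. For a finite union, do this for each pair and combine the answers. ∎

**Example 3.5.** Part 2 is tight. For $\exists x\exists y.\,S(x)\wedge E(x,y)\wedge T(y)$, store the number of $T$-neighbours of each $x$, and the sum of these numbers over $S$. This cache has a derivative of cost $O(n)$.

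## 4 From queries to switches

A recursive query may have infinitely many minimal models, so we cannot reason about one conjunctive query at a time. Instead, we take a model apart until it stops being a model, and examine the last step.

We say that a fact or tuple **meets** a set of atoms if it contains one of them.

**Definition 4.1.** A **switch** for $Q$ consists of disjoint finite sets of atoms $C,X,Y$, with $X,Y$ non-empty, a tuple $\bar u$ over $C$, and the following facts:

- a set $F_C$ over $C$;
- a set $F_X$ and a further fact $\alpha$, all over $C\cup X$ and meeting $X$;
- a set $F_Y$ over $C\cup Y$, all meeting $Y$;
- a set $F_{XY}$ over $C\cup X\cup Y$, all meeting both $X$ and $Y$.

Take disjoint copies of $X$, called **rows**, and of $Y$, called **columns**. Superscripts denote the corresponding copies of facts. For a bipartite graph $G$ on rows and columns, a set $S$ of its rows and a set $T$ of its columns, put

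$$D(G,S,T)=F_C\cup\bigcup_{a\text{ a row of }G}F_X^a\cup\{\alpha^a:a\in S\}\cup\bigcup_{b\in T}F_Y^b\cup\bigcup_{ab\in G}F_{XY}^{ab}.$$

We require that $\bar u$ is an answer whenever an edge joins $S$ to $T$, and is not an answer whenever no connected component meets both $S$ and $T$.

Suppose a database $A$ has a crossing pair. Choose one, $x,y$, with $|A_x|+|A_y|$ least, and define

$$E_x=A_x\setminus A_y,\qquad E_y=A_y\setminus A_x,\qquad E_{xy}=A_x\cap A_y,$$

$$X=\{z:A_z=A_x\text{ or }A_z\subseteq E_{xy}\},\qquad Y=\{z:A_z=A_y\},$$

where $z$ ranges over the atoms of $A$. The sets $X,Y$ are disjoint. The facts meeting them are exactly $A_x$ and $A_y$, respectively. Let $A_0$ be the remaining facts. The **split** of $A$ is

$$A'=A_0\cup(E_x\cup E_{xy})^1\cup(E_y\cup E_{xy})^2,$$

where the superscripts rename $X\cup Y$ to two disjoint copies. Forgetting superscripts gives a homomorphism $A'\to A$.

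**Lemma 4.2.** Repeated splitting ends in a database without crossing pairs.

*Proof.* First, if $z\notin X\cup Y$ occurs in $E_{xy}$, then $A_z$ is contained in neither $A_x$ nor $A_y$. Indeed, suppose $A_z\subseteq A_x$. Since $z\notin X$, the inclusion is proper and $A_z\not\subseteq A_y$. Also $A_y\not\subseteq A_z$. Thus $z,y$ cross, contradicting minimality. The case $A_z\subseteq A_y$ is symmetric.

Now let $p',q'$ share a fact of $A'$, and suppose their images satisfy $A_p\subseteq A_q$. We claim $A'_{p'}\subseteq A'_{q'}$. Every fact containing $p'$ contains some copy of $q$, so we need only check that it is the right copy.

- If $q\notin X\cup Y$, there is only one copy.
- If $p,q\in X\cup Y$, then $p'$, $q'$ and all facts containing $p'$ have the same superscript.
- If $q\in X\cup Y$ and $p\notin X\cup Y$, the first paragraph gives $A_p\subseteq E_x$ or $A_p\subseteq E_y$. Again all facts containing $p'$ have the same superscript.

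So no fact acquires a crossing pair. Moreover, $x^1,y^1$ do not cross, and neither do $x^2,y^2$.

Let $\chi(f)$ count the crossing pairs in a fact $f$. Each fact of $E_{xy}$ is replaced by two with smaller $\chi$, and every other fact by one with no larger $\chi$. Hence $\sum_f3^{\chi(f)}$ strictly decreases. ∎

**Proposition 4.3.** If $Q$ is not hierarchical, then at least one of the following holds:

1. There are a model $(A,\bar u)$ and a fact $f\in A$ which omits an atom of $\bar u$ and satisfies $\bar u\notin Q(A\setminus\{f\})$.
2. $Q$ has a switch.

*Proof.* By Lemma 2.2, some model receives no homomorphism from a hierarchical model. Choose one, $(A,\bar u)$, with fewest facts. Removing any fact destroys the answer. If some fact omits an atom of $\bar u$, we are in case 1.

Otherwise, every fact contains every atom of $\bar u$. These atoms lie outside $X\cup Y$, so splitting preserves this property. Repeated splitting ends in a hierarchical pair which maps to $(A,\bar u)$ and is therefore not a model. Consequently some model, which we again call $A$, has a split $A'$ that is not a model.

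Enumerate $E_x=\{\alpha_1,\dots,\alpha_p\}$ and put

$$A^{(i)}=A'\cup\{\alpha_1^2,\dots,\alpha_i^2\}.$$

Then $A^{(0)}$ is not a model, whereas $A^{(p)}$ contains a copy of $A$. Choose $i$ such that $A^{(i)}$ is not a model and $A^{(i+1)}$ is.

Use the second copies of $X,Y$ as the sets $X,Y$ of the switch, and let $C$ contain all other atoms of $A'$. Set

$$F_C=A_0\cup(E_x\cup E_{xy})^1,\qquad F_X=\{\alpha_1^2,\dots,\alpha_i^2\},\qquad \alpha=\alpha_{i+1}^2,$$

$$F_Y=E_y^2,\qquad F_{XY}=E_{xy}^2.$$

An edge from $S$ to $T$ gives a copy of $A^{(i+1)}$, so $\bar u$ is an answer. If no component meets both sets, map the components meeting $S$ to copy 1 and all others to copy 2, fixing $C$. This is a homomorphism into $A^{(i)}$, so $\bar u$ is not an answer. ∎

Case 1 immediately gives both lower bounds of Theorem 3.4. Replace the omitted atom by $\Omega(n)$ copies, copying each fact that contains it. Each copy gives an answer when $f$ is present. None does when $f$ is absent, because the database then maps to $A\setminus\{f\}$. Inserting $f$ therefore changes $\Omega(n)$ cells.

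## 5 The cost of a derivative

For the rest of the proof, fix a switch. Rows and columns are collectively called **lanes**. Two lanes of the same kind can be *swapped* by exchanging corresponding atoms.

We first show that a cheap derivative forces the cache to be uninformative. We then show that this makes the derivative expensive.

### 5.1 What a cheap cache can know

Suppose a generic cache has a derivative of cost at most $t$.

**Lemma 5.1 (Freezing).** Let $\Lambda$ be a set of $t+1$ lanes of the same kind, all of whose swaps are automorphisms of $D$. Suppose $D'\subseteq D$ contains every fact of $D$ that meets a lane in $\Lambda$. Then $M_D$ and $M_{D'}$ agree on every cell meeting a lane in $\Lambda$.

*Proof.* Pass from $D'$ to $D$ by single insertions. The swaps are automorphisms of every intermediate database. If an insertion changes a cell meeting $\lambda\in\Lambda$, genericity forces it to change the images of that cell under the swaps of $\lambda$ with the other lanes of $\Lambda$. These are $t+1$ distinct cells in all, which is too many. ∎

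Choose $s=\Theta(n)$ so that $C$, $7s$ rows and $7s$ columns fit in $[n]$. Call $6s$ lanes of each kind **live**, and keep the others spare.

A **layout** divides the live lanes into three complete bipartite graphs, each with $2s$ rows and $2s$ columns. It places $s$ columns of the first graph and $s$ of the second in $T$, and has $S=\varnothing$. We identify a layout with its database.

The **shape** of a cell is its orbit under permutations of the live rows and of the live columns.

**Lemma 5.2.** Suppose $t\le s-2$. Over all layouts $D$, the value $M_D(\bar a)$ is determined by the shape of $\bar a$ and the following information:

- if $\bar a$ meets exactly one live lane, a column, whether that column is in $T$;
- if $\bar a$ meets exactly two live lanes, a row and a column, whether they are adjacent.

*Proof.* Call lanes *twins* if they have the same kind, component and membership of $T$. Each class of twins has at least $s$ members.

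If $\bar a$ meets no live lane, use the fact that all layouts are isomorphic by permutations of live lanes.

Suppose $\bar a$ meets distinct non-adjacent live lanes $\lambda,\lambda'$. This includes any two lanes of the same kind. Choose $t+1$ twins including $\lambda$ and excluding $\lambda'$. No fact meets both these twins and $\lambda'$, so by Lemma 5.1 we may delete all facts meeting $\lambda'$ without changing the cell.

Now apply Lemma 5.1 to $\lambda'$ and $t$ spare lanes of its kind, none of which occurs in any fact. We may delete everything. Thus $M_D(\bar a)=M_\varnothing(\bar a)$, which depends only on the shape.

In the remaining cases, $\bar a$ meets either one live lane $\lambda$, or a row $\lambda$ and an adjacent column. Choose a set $\Lambda$ of $t+1$ twins including $\lambda$, and delete all facts meeting none of them. What remains joins $\Lambda$ completely to $2s$ lanes of the other kind, and has the $F_X$- or $F_Y$-facts of $\Lambda$, if any. Together with $\bar a$, it is determined up to a permutation of live lanes by the shape and by whether $\lambda\in T$. Genericity finishes the proof. ∎

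### 5.2 Derivatives

*Proof of Theorem 3.4, part 2.* Suppose $1+(k+1)t\le s$, with $n$ large.

Group the live lanes into $3s$ **blocks**, each with two rows and two columns. Place them in $[n]$ so that all atoms outside the blocks come first, followed by the blocks in turn.

Call a block **standard** if its first row and column belong to a component named $0$, its second row and column belong to a component named $1$, and only its second column is in $T$. Let $M^*$ be the store obtained by applying the rule of Lemma 5.2 as though all blocks were standard. It need not be the cache of any database.

Let $a$ be the first row of the first block. Run the derivative for inserting $\alpha^a$ on $M^*$, allowing at most $t$ probes. Mark blocks as follows:

- Mark the first block.
- For each probe with tuple $\bar a$, mark the blocks met by $\bar a$.
- For a seek from $c$, also mark the block containing $c$, and the first block $\beta$ wholly after $c$ that is not met by $\bar a$, when these exist.

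At most $1+(k+1)t\le s$ blocks are marked.

There are two layouts in which all marked blocks are standard. In both, component $1$ is the first complete bipartite graph. In $D_{\rm yes}$, component $0$ is the second; in $D_{\rm no}$, it is the third. The bound of $s$ marked blocks leaves room for both assignments.

We claim that every probe has the same result on $M^*$, $M_{D_{\rm yes}}$ and $M_{D_{\rm no}}$. For reads, this is Lemma 5.2.

For a seek, consider a candidate $x>c$ in an unmarked block. It lies after $\beta$, in a lane not met by $\bar a$. The standard block $\beta$ contains a column in $T$ and a column outside $T$. For any lane met by $\bar a$, it also contains an adjacent and a non-adjacent lane of the opposite kind.

By Lemma 5.2, in each of the three stores there is therefore an $x'$ in $\beta$ such that $\bar ax'$ and $\bar ax$ have the same value. Since $c<x'<x$, the atom $x$ is not the least match. All other candidates have the same values in all three stores. This proves the claim.

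The derivative thus makes the same writes on $D_{\rm yes}$ and $D_{\rm no}$. The cell $\bar u$ has the same old value in both, and hence the same new value. But after the insertion, $\bar u$ is an answer in the first database and not in the second.

This contradiction gives $t>(s-1)/(k+1)=\Omega(n)$. Only insertions into databases with $O(n^2)$ facts were used. ∎

### 5.3 Caches with a history

Free preprocessing invalidates Lemma 5.2, since the initial store may now describe the components completely. However, it cannot give invariant names to isomorphic components.

*Proof of Theorem 3.4, part 3.* Choose $s=\Theta(n^{1/3})$ so that $2s$ disjoint complete bipartite graphs $K_1,\dots,K_{2s}$, each with $s^2$ rows and $s^2$ columns, fit alongside $C$. Let $D$ be their database with $S=T=\varnothing$. It has $O(s^5)=O(n^2)$ facts.

Place all atoms outside the columns first. Follow them by $s^2$ blocks, each containing one column of every $K_i$. For $i\le s$, let $b_i$ be the column of $K_i$ in block $i$, and choose a row $a_i$ of $K_{s+i}$.

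Insert all the facts $F_Y^{b_i}$, and then $\alpha^{a_1},\dots,\alpha^{a_s}$. There are $ps$ insertions, where $p=|F_Y|+1$. Suppose the amortised cost $t$ satisfies

$$pst<s^2-1\qquad\text{and}\qquad(k+3)pt<s.$$

Some insertion $\alpha^{a_j}$ costs at most $pt$. Let $\sigma$ be the history before it, and call the lanes occurring in $\sigma$ **named**. Each component has at most one named lane, and $K=K_{s+j}$ has none.

Run this insertion on $M=M_{D,\sigma}$. For each probe, mark the blocks met by its tuple $\bar a$. For a seek, also mark the blocks containing $c$ and the result, and the first block $\beta$ wholly after $c$ that is not met by $\bar a$. Some block $i\le s$ remains unmarked.

Let $\pi$ swap $b_i$ with the column $b'$ of $K$ in that block, and put $M'=M_{\pi D,\sigma}$. Inserting $\alpha^{a_j}$ makes $\bar u$ an answer in this second run, but not in the first. We need two observations.

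**(A)** *In either run, a cell meeting an unnamed lane retains its initial value.* That lane belongs to a class of at least $s^2-1$ unnamed lanes whose swaps preserve the initial database and every prefix of $\sigma$. Changing the cell would require that many writes, exceeding the total budget $pst$.

**(B)** *A cell meeting no unnamed lane has the same value in $M$ and $M'$.* Exchange the lanes of $K_i$ other than $b_i$ with the lanes of $K$ other than $b'$. This fixes the cell and $\sigma$, and carries $D$ to $\pi D$.

By (A), (B) and genericity, $M$ and $M'$ agree on all cells avoiding $b_i$ and $b'$. Hence all reads agree.

For a seek, it remains to consider an atom $x$ of $b_i$ or $b'$ lying after $c$ and before the result in $M$. If there is no result, consider any such $x>c$. We must show that $x$ does not match in $M'$. Since block $i$ is unmarked, $\beta$ lies between $c$ and $x$. Neither $x$ nor any atom of $\beta$ matches in $M$.

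If $\bar ax$ meets no unnamed lane, (B) suffices. Otherwise, (A) gives

$$M'(\bar ax)=M_{\pi D}(\bar ax)=M_D(\bar a,\pi x).$$

Swap the column containing $\pi x$ with the column of the same component of $D$ in $\beta$. This automorphism of $D$ fixes $\bar a$ and takes $\pi x$ to an atom $x'$ in an unnamed column. The displayed value therefore equals $M_D(\bar ax')=M(\bar ax')$, so $x$ does not match.

Both runs make the same probes and writes. By (B), they start with the same value at $\bar u$, so they end with the same value there. This is a contradiction. One of our two inequalities must fail, giving $t=\Omega(s)$. ∎

**Corollary 5.3.** Connectivity between two marked sets in an undirected graph has no generic derivative of cost $o(n)$, and no generic stateful algorithm of amortised cost $o(n^{1/3})$.

*Proof.* The query is definable in Datalog. Its minimal models include arbitrarily long paths, so it is not a finite union of conjunctive queries. Apply Theorem 3.4. ∎

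**Remark 5.4.** The same query has amortised update time $O(\log^2 n)$ using chosen spanning forests [23]. Genericity is therefore essential to Theorem 3.4. It also follows that an incrementaliser whose caches are generic can be exponentially slower than a purpose-built algorithm.

## 6 Derivatives of fixed points

Consider reachability along edges whose labels have been enabled:

$$\begin{aligned}
\mathit{reach}(x)&\leftarrow \mathit{Start}(x)\\
\mathit{reach}(y)&\leftarrow \mathit{reach}(x)\wedge \mathit{Step}(x,z,y)\wedge \mathit{On}(z)\\
\mathit{goal}&\leftarrow \mathit{reach}(x)\wedge \mathit{Stop}(x).
\end{aligned}$$

On a database with $N$ facts, this can be evaluated from scratch in $O(N)$ time, or in $O(\log N)$ rounds of repeated squaring. We show that generic preprocessing barely improves either bound.

To measure rounds, let $\mathrm{tp}_0(M,\bar x)$ record the equalities in $\bar x$ and the values of all cells formed from its entries. Let $\mathrm{tp}_{d+1}(M,\bar x)$ be the multiset of the types $\mathrm{tp}_d(M,\bar xy)$ for $y\in[n]$.

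An update rule has **rank** $d$ if, after inserting $R(\bar f)$, the new value of each cell $\bar a$ is a function of $R$ and $\mathrm{tp}_d(M,\bar f\bar a)$. Order-free first-order rules have constant rank, even with counting, grouping and numerical aggregation.

**Theorem 6.1.** Fix $k$. Suppose preprocessing produces a generic cache $M_D$ of arity $k$ for this program. Later states may depend on the history. For infinitely many $N$:

1. Some database with $N$ facts admits a sequence of $O(\log N)$ insertions on which every algorithm maintaining $\mathit{goal}$ has expected total cost $\Omega(N/\log N)$. The algorithm may be randomised, with error $1/3$, and need not keep its state generic.
2. Every update rule maintaining $\mathit{goal}$ has rank $\Omega(\log N)$.

Moreover:

3. If values are bit strings of polynomial length, no constant-depth, polynomial-size circuits with unbounded fan-in AND, OR and NOT gates maintain $\mathit{goal}$ under insertions. The circuits need not be uniform or symmetric.

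Part 1 gives $\Omega(N/\log^2N)$ per insertion. Part 3 covers first-order rules with arbitrary built-in order and arithmetic.

### 6.1 A chain without shortcuts

Let $B=2^e$. Choose vectors $v_0,\dots,v_{B-1}\in\mathbb F_2^{ke}$ such that any at most $k$ of them are linearly independent. The Vandermonde vectors $(1,\gamma,\dots,\gamma^{k-1})$, for $\gamma\in\mathbb F_{2^e}$, provide such a family.

Let $r$ divide $ke$, and put $m=(k+1)ke/r$. View $W=(\mathbb F_2^r)^m$ as $m$ **digits**, grouped into $k+1$ consecutive **segments** of $ke$ bits. Let $p_b\in W$ have $v_b$ in every segment.

We walk from each $p_b$ to the next, one digit at a time. For $0\le b<B-1$ and $0\le h\le m$, let $c_{bm+h}$ take its first $h$ digits from $p_{b+1}$ and the rest from $p_b$. Put $L=(B-1)m$. For $1\le j\le L$, the difference $c_j-c_{j-1}$ vanishes outside the digit $i_j\equiv j\pmod m$. Call its value on that digit $d_j$.

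The database $D$ has two kinds of atom:

- **labels** $(i,z)$, with $i\in[m]$ and $z\in\mathbb F_2^r$;
- **states** $(j,\xi)$, with **stage** $0\le j\le L$ and $\xi\in\mathbb F_2$.

The two states of each stage are consecutive in the order on atoms. The $N=2^{r+1}L$ facts are

$$\mathit{Step}\bigl((j-1,\xi),\ (i_j,z),\ (j,\xi+\langle d_j,z\rangle)\bigr).$$

Every $w\in W$ gives an automorphism $g_w$ of $D$:

$$(i,z)\mapsto(i,z+w_i),\qquad(j,\xi)\mapsto(j,\xi+\langle c_j,w\rangle).$$

For $0\le b<B-1$, let **zone** $b$ consist of the states with $bm<j<(b+1)m$. Let $\theta_b$ exchange the two states at every stage $j>bm$ and fix all other atoms.

**Lemma 6.2.** If a cell $\bar a$ avoids zone $b$, then $\theta_b\bar a=g_w\bar a$ for some $w$.

*Proof.* Each atom excludes at most one segment. A label excludes the segment containing its digit. A state at stage $b'm+h$ excludes the segment containing both digits $h$ and $h+1$, if there is one. Some segment remains.

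On that segment, each $c_j$ belonging to a state of $\bar a$ equals some $v_{\kappa(j)}$. We have $\kappa(j)\le b$ when $j\le bm$, and $\kappa(j)>b$ when $j\ge(b+1)m$.

There are at most $k$ such indices. By independence, choose $w$ supported on this segment so that $\langle v_{\kappa(j)},w\rangle=1$ exactly when $\kappa(j)>b$. Then $g_w$ fixes the labels of $\bar a$ and acts as $\theta_b$ on its states. ∎

For a set $\Theta$ of zones, let $D_\Theta$ be the image of $D$ under all $\theta_b$ with $b\in\Theta$. These permutations commute and preserve stages. Lemma 6.2 and genericity give

$$M_{D_\Theta}(\bar a)\text{ depends only on which zones met by }\bar a\text{ belong to }\Theta.\tag{1}$$

Now insert $\mathit{On}((i,0))$ for each $i$, followed by $\mathit{Start}((0,0))$ and $\mathit{Stop}((L,0))$. The enabled path changes its state bit once for each zone in $\Theta$. Therefore

$$\mathit{goal}\text{ holds after these }m+2\text{ insertions exactly when }|\Theta|\text{ is even}.\tag{2}$$

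### 6.2 Work

*Proof of Theorem 6.1, part 1.* Take $r=1$, so that $m=\Theta(\log N)$ and $B=\Theta(N/\log N)$.

We may simulate the algorithm using probes to the initial store only, keeping its writes privately. To simulate a seek, skip overwritten cells and compare the result with the matching written cells. The simulation mentions at most $k+2$ new atoms per original probe or write, counting both arguments and results.

Suppose a run on $M_D$ mentions no atom of zone $b$. We claim that, with the same random choices, it also runs identically on $M_{\theta_bD}$. Reads agree by (1), as do the values of seek candidates outside the zone.

For a candidate $x$ inside the zone, choose $w$ with $\theta_b\bar a=g_w\bar a$. Then

$$M_{\theta_bD}(\bar ax)=M_D(\bar a,\ g_w^{-1}\theta_bx).$$

The permutation $g_w^{-1}\theta_b$ preserves stages, so a stage contains a match in one store exactly when it does in the other. Its two states are consecutive, and thus lie on the same side of the seek's starting point and result. The seek is unchanged.

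By (2), the correct answers on $D$ and $\theta_bD$ differ. Hence the run on $D$ mentions zone $b$ with probability at least $1/3$. The $B-1$ zones are disjoint, so the expected cost is $\Omega(B)$. ∎

### 6.3 Rounds

Now take $r=ke$. Then $m=k+1$ and $N=\Theta(B^{k+1})$, and only $k+3$ insertions are made.

*Proof of Theorem 6.1, part 2.* Suppose a rule of rank $d$ transforms $M$ into $M'$ on inserting $R(\bar f)$. By induction on $h$, the type $\mathrm{tp}_h(M',\bar x)$ is determined by $\mathrm{tp}_{h+d}(M,\bar f\bar x)$. The final answer is therefore determined by the initial type of rank $(k+3)d$ of the tuple $\bar x$ listing all atoms in the insertions.

We claim that if $b+2^h\le B-1$, and $\bar y$ has no state at a stage strictly between $bm$ and $(b+2^h)m$, then

$$\mathrm{tp}_h(M_D,\bar y)=\mathrm{tp}_h(M_D,\theta_b\bar y).$$

For $h=0$, apply Lemma 6.2 to each cell formed from $\bar y$.

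For $h>0$, put $b'=b+2^{h-1}$, so that $\theta_{b'}\bar y=\theta_b\bar y$. Match each additional atom $y$ with $\theta_{b'}y$.

- If $y$ is a label or has stage at most $b'm$, apply the induction hypothesis to the upper half of the interval, starting at $b'$.
- Otherwise, apply it to the lower half, starting at $b$. Here $\theta_b(\bar yy)=\theta_{b'}(\bar yy)$.

This bijection preserves types of rank $h-1$, proving the claim.

Take $b=0$, $h=e-1$ and $\bar y=\bar x$. By genericity, $M_D$ and $M_{\theta_0D}$ give $\bar x$ the same type of rank $e-1$. Their final answers differ by (2). Thus $(k+3)d\ge e=\Omega(\log N)$. ∎

*Proof of Theorem 6.1, part 3.* By (1), every bit of $M_{D_\Theta}$ is a function of at most $k$ bits of the characteristic vector of $\Theta$. Compose these functions with the circuits for the $k+3$ insertions. By (2), the result computes parity on $B-1$ bits in constant depth and polynomial size. Furst, Saxe and Sipser [16] proved that no such circuits exist. ∎

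## 7 Conclusions

### 7.1 Summary of results

For queries closed under homomorphisms, generic caches give derivatives of sublinear cost in $n$ exactly when the query is hierarchical. The cost is then constant. Allowing history and amortisation brings no further query below polynomial cost.

Recursion can be worse still. One linear, monadic program requires almost as much work per change as evaluation from scratch, and logarithmically many rounds. In particular, the fixed point in its derivative cannot be eliminated by caching more views. None of these conclusions depends on a complexity conjecture.

### 7.2 Future work

Our theorems do not cover caches built using an order on atoms, hash values or arbitrarily chosen representatives. They therefore leave open both polynomial lower bounds for unrestricted dynamic data structures and the question whether all Datalog queries are in DynFO.

Within the generic setting, we do not know the right exponent in part 3 of Theorem 3.4. It also remains to classify queries with negation, where counting supplies additional cheap derivatives.
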